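\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\renewcommand{\H}{\mathbf{H}}
\renewcommand{\u}{\mathbf{u}}
\newcommand{\mh}{\widehat{\mathbf{m}}}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for a spin drift-diffusion system]{A short existence
proof for the spin drift-diffusion Maxwell-Landau-Lifshitz system}
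\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Zamponi and J\"ungel on global weak
solutions to the spin drift-diffusion Maxwell-Landau-Lifshitz system with mixed
boundary conditions. All unknowns are constructed together by one Galerkin scheme,
with one a priori estimate and one passage to the limit. No fixed-point argument,
mollification, artificial viscosity, or uniqueness result is needed. The charge and
spin densities are bounded simultaneously, without iteration, by truncating at a
time-dependent level. The proof also applies to three space dimensions and to
Lipschitz domains.
\end{abstract}

\keywords{Spin drift-diffusion equations, Maxwell-Landau-Lifshitz system,
Galerkin method, bounded weak solutions.}

\subjclass[2020]{35K51, 35Q60, 35Q61, 82D40.}

\maketitle

\section{Introduction}\label{sec.intro}

In a device made of magnetic and nonmagnetic layers, the spin of the conduction
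electrons interacts with the local magnetization, and both are coupled to the
electromagnetic field. Zamponi and J\"ungel \cite{ZaJu16} proved that a model for
these effects has global weak solutions in two space dimensions. The purpose of this
paper is to give a simpler proof of their theorem.

We first recall the model. The device occupies $\Omega\subset\R^d$, and
$\omega\subset\Omega$ is its magnetic part. The boundary $\pa\Omega$ consists of a
relatively open insulating part $\Gamma_N$ and the contacts
$\Gamma_D=\pa\Omega\setminus\Gamma_N$. Outer unit normals are denoted by $\bnu$.
The physical vector fields have three components; if $d=2$, we set $\pa_3=0$ and
$\nu_3=0$.

\smallskip
{\bf Landau-Lifshitz-Gilbert equation.}
The magnetization $\m$, extended by zero to $\Omega\setminus\omega$, solves the
Landau-Lifshitz-Gilbert (LLG) equation
\begin{equation}\label{1.m}
\begin{aligned}
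  &\pa_t\m=\m\times\h-\alpha\m\times(\m\times\h),\quad
  \h=\Delta\m+\H+\beta\s\quad\mbox{in }\omega,\\
  &\na\m\cdot\bnu=0\ \mbox{on }\pa\omega,\qquad \m(0)=\m^0,
\end{aligned}
\end{equation}
where $\H$ is the magnetic field and $\s$ the spin density. The classical references
for weak solutions are \cite{AlSo92,Vis85}. Wang \cite{Wan98} introduced the cutoff
$\m/\max\{1,|\m|\}$ in the cross product; see also \cite{ChQi26,ChWa20,JiWa18}.
In \cite{ChWa20}, for instance, it is combined with a viscosity term, which yields
$|\m|\le1$ and is removed in a second limit. Galerkin schemes without viscosity, for
which $|\m|=1$ is recovered only in the limit, are used for the stochastic equation
in \cite{BGJ13,BrLi16}.

\smallskip
{\bf Maxwell equations.}
The electric field $\E$ and the magnetic field $\H$ satisfy
\begin{equation}\label{1.M}
\begin{aligned}
  &\pa_t\E-\curl\H=\J_e,\quad \pa_t\H+\curl\E=-\pa_t\m\quad\mbox{in }\Omega,\\
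  &\E\times\bnu=0\ \mbox{on }\Gamma_D,\quad \H\times\bnu=0\ \mbox{on }\Gamma_N,
  \qquad (\E,\H)(0)=(\E^0,\H^0),
\end{aligned}
\end{equation}
together with the Gauss laws
\begin{equation}\label{1.G}
  \diver\E=\rho-C(x),\quad \diver(\H+\m)=0\quad\mbox{in }\Omega,\qquad
  \E\cdot\bnu=0\ \mbox{on }\Gamma_N.
\end{equation}
Here $\rho$, $\J_e$, and $C$ stand for the charge density, the current density, and
the doping profile. Jochmann \cite{Joc96} treated the coupling with drift-diffusion
equations without spin. Galerkin methods for Maxwell's equations with a nonlinear Ohm
law or with a stochastic LLG equation can be found in \cite{GrNa22} and \cite{BGL20},
respectively.

\smallskip
{\bf Spin drift-diffusion system.}
We collect the densities in the vector $\u=(\rho,\s)\in\R^4$ and write
$\u^0=(\rho^0,\s^0)$, $\u_D=(\rho_D,0)$, and
$Q(\m,\u)=(0,\gamma\m\times\s+\s/\tau)$. The charge and spin equations then read
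\begin{equation}\label{1.u}
\begin{aligned}
  &\pa_t\u-\diver\J+Q(\m,\u)=0,\quad \J=D(\na\u-\u\otimes\E)\quad\mbox{in }\Omega,\\
  &\u=\u_D\ \mbox{on }\Gamma_D,\quad \J\cdot\bnu=0\ \mbox{on }\Gamma_N,\qquad
  \u(0)=\u^0.
\end{aligned}
\end{equation}
The current $\J_e$ in \eqref{1.M} is the first row of the $4\times3$ matrix $\J$.
This system is a special case of the matrix model derived in \cite{PoNe11} and
analyzed in \cite{JNS15}.

\smallskip
{\bf Main result.}
We make the following assumptions:
\begin{align}
  &\omega\subset\Omega\subset\R^d,\ d\in\{2,3\},
  \mbox{ are bounded open sets with Lipschitz boundaries},\label{h.dom}\\
  &\alpha,\,\beta,\,\gamma,\,D,\,\tau>0\mbox{ are constants},\quad
  C\in L^\infty(\Omega),\\
  &\rho_D,\,\rho^0,\,\s^0,\,\E^0,\,\H^0\in H^1(\Omega),\quad \m^0\in H^1(\omega),
  \quad|\m^0|=1\mbox{ in }\omega,\\
  &\diver\E^0=\rho^0-C,\quad\diver(\H^0+\m^0)=0\mbox{ in }\Omega,\quad
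  \E^0\cdot\bnu=0\mbox{ on }\Gamma_N,\label{h.ic}\\
  &\rho^0\ge0\mbox{ in }\Omega,\quad 0\le\rho_D\le K\mbox{ on }\Gamma_D
  \mbox{ for some constant }K\ge0.\label{h.pos}
\end{align}
For $d=2$ and smooth boundaries, \eqref{h.dom}-\eqref{h.ic} are the hypotheses of
\cite[Theorem~1]{ZaJu16}. Condition \eqref{h.pos} is used there without being listed.
It is no restriction, since it follows from the conclusion of that theorem:
a nonnegative function $\rho$ that is bounded at positive times has a nonnegative
initial value and a nonnegative bounded trace.

Let $V=H_D^1(\Omega)=\{\phi\in H^1(\Omega):\phi=0\mbox{ on }\Gamma_D\}$. We use the
same symbols for spaces of scalar and vector-valued functions. The weak formulation is
written out in Section \ref{sec.strat}.

\begin{theorem}[Global weak solutions]\label{thm.ex}
Under assumptions \eqref{h.dom}-\eqref{h.pos}, problem \eqref{1.m}-\eqref{1.u} has a
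weak solution on $(0,\infty)$ such that $\rho\ge0$ in $\Omega$, $|\m|=1$ in $\omega$,
$\m=0$ in $\Omega\setminus\omega$, and, for all $0<t_1<T<\infty$,
\begin{align*}
  &\rho,\ \s\in L^2(0,T;H^1(\Omega))\cap L^\infty(t_1,T;L^\infty(\Omega)),\qquad
  \pa_t\rho,\ \pa_t\s\in L^2(0,T;V'),\\
  &\E,\ \H\in C^0([0,\infty);L^2(\Omega)),\\
  &\m\in L^\infty(0,T;H^1(\omega)),\qquad\pa_t\m\in L^2(0,T;L^2(\omega)).
\end{align*}
If $\rho^0,\s^0\in L^\infty(\Omega)$, one may take $t_1=0$.
\end{theorem}

Bounded initial densities are clearly necessary for a bound up to $t=0$, and the proof
in \cite{ZaJu16} uses them. Thus Theorem \ref{thm.ex} contains
\cite[Theorem~1]{ZaJu16}, whether or not the local-in-time spaces in that statement
are meant to include $t=0$. The time-uniform bounds noted in \cite{ZaJu16} are
recovered in Remark \ref{rem.unif}. The free energy inequality for smooth solutions,
a separate result of \cite{ZaJu16}, is not discussed here.

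The only earlier proof known to us is the original one. It mollifies the sources in
Maxwell's equations, adds viscosity to the LLG equation, solves the three subsystems
separately, and couples them by the Leray-Schauder theorem. This requires $H^2$
estimates and a uniqueness theorem for the viscous LLG equation, which is the reason
for the restriction to $d=2$. The regularizations are then removed in a further limit,
and the densities are bounded by $L^p$ estimates with $p\to\infty$. We replace this
construction by a single system of ordinary differential equations, and the $L^p$
estimates by a single $L^2$ estimate for a truncation of $|\u|$.

Several ingredients are borrowed. From \cite{ZaJu16} and its precursor \cite{Joc96}, we
keep the function spaces for Maxwell's equations, the truncation of the drift, the
quadratic functional $S$ below, and the derivation of the Gauss law and its use in the
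drift term. We use Wang's cutoff \cite{Wan98}, but we obtain $|\m|=1$ only after the
limit, as in \cite{BGJ13}. The bound for $\u$ combines Stampacchia's truncation
\cite{Sta65} with an inequality of Nash type \cite{Nas58}. Time-dependent levels have
been used in place of an iteration before, for instance for the Boltzmann equation
\cite{OuSi24}.

Section \ref{sec.strat} introduces the weak formulation and the approximate system.
The proof is carried out in Section \ref{sec.ex}.

\section{Strategy of the proof of Theorem \ref{thm.ex}}\label{sec.strat}

We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and
$z^+=\max\{z,0\}$. The bracket $\la\cdot,\cdot\ra$ denotes the $L^2$ product or the
duality between $V'$ and $V$. Integrals involving $\m$ are taken over $\omega$.

\smallskip
{\bf Weak formulation.}
Let $W=\{\mathbf v\in L^2(\Omega):\curl\mathbf v\in L^2(\Omega)\}$ and, as in
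\cite{Joc96,ZaJu16},
\begin{align*}
  W_E&=\big\{\mathbf v\in W:\la\curl\mathbf v,\psi\ra=\la\mathbf v,\curl\psi\ra
  \mbox{ for all }\psi\in C_0^\infty(\R^d\setminus\overline\Gamma_N)\big\},\\
  W_H&=\big\{\mathbf v\in W:\la\curl\mathbf v,\psi\ra=\la\mathbf v,\curl\psi\ra
  \mbox{ for all }\psi\in W_E\big\}.
\end{align*}
The operator $\curl$ with domain $W_E$ is closed and densely defined, and its adjoint
is $\curl$ with domain $W_H$. Hence $A(\E,\H)=(-\curl\H,\curl\E)$, with domain
$Z=W_E\times W_H$, is skew-adjoint in $L^2(\Omega)$. With the graph norm, $Z$ is a
separable Hilbert space. We set $\F=(\E,\H)$ and $\F^0=(\E^0,\H^0)$.

A {\em weak solution} is a triple $(\u,\F,\m)$ with the regularity of Theorem
\ref{thm.ex} that attains the initial data and satisfies, for a.e.\ $t>0$,
$\u-\u_D\in V$ and
\begin{align}
  &\la\pa_t\u,\phi\ra+\la\J,\na\phi\ra+\la Q(\m,\u),\phi\ra=0
  &&\mbox{for }\phi\in V,\label{w.u}\\
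  &\frac{d}{dt}\la\F,\Psi\ra-\la\F,A\Psi\ra=\la(\J_e,-\pa_t\m),\Psi\ra
  &&\mbox{for }\Psi\in Z,\label{w.F}\\
  &\pa_t\m=\g-\alpha\m\times\g&&\mbox{in }\omega.\label{w.m}
\end{align}
Here $\g\in L^2(0,T;L^2(\omega))$ represents $\m\times\h$, with the Neumann condition
included, in the sense that
\begin{equation}\label{w.g}
  \la\g,\psi\ra=-\sum_{i=1}^d\la\m\times\pa_i\m,\pa_i\psi\ra
  +\la\m\times(\H+\beta\s),\psi\ra\quad\mbox{for }\psi\in H^1(\omega).
\end{equation}
Solving \eqref{w.m} for $\g$ and inserting the result into \eqref{w.g} gives the form
of the LLG equation used in \cite{ZaJu16}. Finally, we require \eqref{1.G}, meaning
that $\diver(\H+\m)=0$ in the sense of distributions and
\begin{equation}\label{w.G}
  \la\E,\na\phi\ra=\la C-\rho,\phi\ra\quad\mbox{for }\phi\in V.
\end{equation}

\smallskip
{\bf Truncation.}
Since $d\le3$, we have $H^1(\Omega)\hookrightarrow L^6(\Omega)$. Fix $\kappa>0$ such
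that $\kappa\|v\|_4^2\le D(\|v\|^2+\|\na v\|^2)$ for all $v\in H^1(\Omega)$, and put
\begin{equation}\label{2.M}
  \lambda=D(1+\|C\|_\infty),\qquad
  M(t)=e^{\lambda t}\Big(K+\big(1+\kappa^{-1}\|\u^0\|_6^3\big)t^{-1/3}\Big).
\end{equation}
This will turn out to be a bound for $|\u|$. Until then, we only use that
$M\in L^2(0,T)$ for every $T$. For $k>0$, let $\Pi_kz=z/\max\{1,|z|/k\}$ be the
projection onto the closed ball of radius $k$, and define
$$
  \mh=\Pi_1\m,\qquad[\u]=\Pi_{M(t)}(\rho^+,\s).
$$
Both maps are $1$-Lipschitz, and $|\mh|\le1$, $|[\u]|\le M(t)$. The {\em truncated
problem} is \eqref{w.u}-\eqref{w.g} with $\J$, and hence its first row $\J_e$,
replaced by
\begin{equation}\label{2.J}
  \J=D(\na\u-[\u]\otimes\E).
\end{equation}

\smallskip
{\bf Galerkin system.}
Let $V_N\subset V$ and $X_N\subset H^1(\omega)$ be spanned, in each component, by the
first $N$ weak eigenfunctions of $-\Delta$ in $V$ and in $H^1(\omega)$, that is, with
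mixed and with Neumann conditions. Then $\Delta X_N\subset X_N$. Let $Z_N\subset Z$ be
increasing finite-dimensional spaces whose union is dense in $Z$. We write $P_N$ for
the $L^2$-orthogonal projection onto any of these spaces. The projections onto $V_N$
and $X_N$ are also orthogonal in $V$ and $H^1(\omega)$, respectively.

We look for $\u_N(t)\in\u_D+V_N$, $\F_N(t)\in Z_N$, and $\m_N(t)\in X_N$ such that
\begin{align}
  &\la\pa_t\u_N,\phi\ra+\la\J_N,\na\phi\ra+\la Q(\mh_N,\u_N),\phi\ra=0
  &&\mbox{for }\phi\in V_N,\label{g.u}\\
  &\la\pa_t\F_N,\Psi\ra-\la\F_N,A\Psi\ra=\la(\J_{e,N},-\pa_t\m_N),\Psi\ra
  &&\mbox{for }\Psi\in Z_N,\label{g.F}\\
  &\pa_t\m_N=P_N(\g_N-\alpha\mh_N\times\g_N),\label{g.m}
\end{align}
where
$$
  \J_N=D(\na\u_N-[\u_N]\otimes\E_N),\qquad\g_N=\mh_N\times\h_N,\qquad
  \h_N=\Delta\m_N+\H_N+\beta\s_N.
$$
The initial values are $\u_D+P_N(\u^0-\u_D)$, $P_N\F^0$, and $P_N\m^0$. They converge
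in $L^2$ to $\u^0$, $\F^0$, and $\m^0$.

The proof rests on three observations.
\begin{enumerate}[{\bf I.}]
\item The Gilbert damping controls $\g_N$ in $L^2$ and, because $|\mh_N|\le1$, also
$\pa_t\m_N$. The diffusion controls $\J_N$. So the sources in Maxwell's equations need
no smoothing.
\item The relation $\m_N\cdot\g_N=0$ holds pointwise and survives the limit. It forces
$|\m|=1$, so the cutoff of $\m$ disappears without a maximum principle.
\item The same truncated current appears in the charge equation and in Amp\`ere's law.
The limit therefore satisfies the Gauss law, and this implies $[\u]=\u$.
\end{enumerate}

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

Throughout, $T>0$ is arbitrary, and $c$ denotes constants that depend only on the data.

\subsection{Uniform estimates and solution of the Galerkin system}

\begin{lemma}[$L^2$ estimate]\label{lem.est}
System \eqref{g.u}-\eqref{g.m} has a solution on $[0,\infty)$, and the following
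sequences are bounded:
\begin{align*}
  &\u_N\mbox{ in }L^2(0,T;H^1(\Omega)),\quad\pa_t\u_N\mbox{ in }L^2(0,T;V'),\quad
  \F_N\mbox{ in }L^\infty(0,T;L^2(\Omega)),\\
  &\m_N\mbox{ in }L^\infty(0,T;H^1(\omega)),\quad
  \J_N,\ \g_N,\ \pa_t\m_N\mbox{ in }L^2(0,T;L^2).
\end{align*}
\end{lemma}

\begin{proof}
Inserting \eqref{g.m} into \eqref{g.F}, we obtain an explicit system of ordinary
differential equations. Its right-hand side is measurable in $t$, continuous in the
unknowns, and bounded on bounded sets by a multiple of $1+M\in L^1(0,T)$. By
Carath\'eodory's theorem \cite[Chap.~2]{CoLe55}, such a system has a local absolutely
continuous solution, which can be continued as long as it stays bounded.

We drop the index $N$ and set $\tilde\u=\u-\u_D$. By definition,
\begin{equation}\label{e.0}
  \|\J\|\le D\big(\|\na\tilde\u\|+\|\na\rho_D\|+M\|\F\|\big),\qquad
  \|\pa_t\m\|\le(1+\alpha)\|\g\|.
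\end{equation}
We test \eqref{g.u} with $\tilde\u$, \eqref{g.F} with $\F$, and \eqref{g.m} with
$\m-\Delta\m=\m-\h+(\H+\beta\s)\in X_N$. We have
$Q(\mh,\u)\cdot\tilde\u=|\s|^2/\tau\ge0$ and $\la\F,A\F\ra=0$. Since $\g=\mh\times\h$
and $\mh$ is a positive multiple of $\m$, we also have
$$
  (\g-\alpha\mh\times\g)\cdot\m=0,\qquad(\g-\alpha\mh\times\g)\cdot\h=\alpha|\g|^2.
$$
Therefore,
\begin{align*}
  \frac12\frac{d}{dt}\|\tilde\u\|^2+D\|\na\tilde\u\|^2
  &\le D\big(\|\na\rho_D\|+M\|\F\|\big)\|\na\tilde\u\|,\\
  \frac12\frac{d}{dt}\|\F\|^2&\le\big(\|\J\|+\|\pa_t\m\|\big)\|\F\|,\\
  \frac12\frac{d}{dt}\|\m\|_{H^1(\omega)}^2+\alpha\|\g\|^2
  &\le(1+\alpha)\|\g\|\big(\|\F\|+\beta\|\tilde\u\|\big).
\end{align*}
Let $S=\|\tilde\u\|^2+\|\F\|^2+\|\m\|_{H^1(\omega)}^2$. Adding the three inequalities
and using \eqref{e.0} and Young's inequality, we find
$$
  \frac{dS}{dt}+D\|\na\tilde\u\|^2+\alpha\|\g\|^2\le c\,(1+M(t)^2)(1+S).
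$$
Now $M^2\in L^1(0,T)$, and $S(0)$ is bounded uniformly in $N$. Gronwall's lemma and
\eqref{e.0} give global existence and all bounds except the one for $\pa_t\u$.
For $\phi\in V$, equation \eqref{g.u} yields
$$
  |\la\pa_t\u,\phi\ra|=|\la\pa_t\u,P_N\phi\ra|
  \le c\big(\|\J\|+\|\tilde\u\|\big)\|\phi\|_{H^1(\Omega)},
$$
which is the remaining bound.
\end{proof}

\subsection{The limit $N\to\infty$}

\begin{lemma}[Solution of the truncated problem]\label{lem.lim}
The truncated problem has a solution on $(0,\infty)$ that belongs to the spaces in
Lemma \ref{lem.est} and satisfies $|\m|=1$ in $\omega$. Moreover, $\u(0)=\u^0$,
$\m(0)=\m^0$, and $\la\F,\Psi\ra(0)=\la\F^0,\Psi\ra$ for $\Psi\in Z$.
\end{lemma}

\begin{proof}
We use the Aubin-Lions lemma \cite[Corollary~4]{Sim87}: if
$B_0\hookrightarrow B\hookrightarrow B_1$ are Banach spaces and the first embedding is
compact, then $L^2(0,T;B_0)\cap H^1(0,T;B_1)$ embeds compactly into $L^2(0,T;B)$.
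We apply it to $\u_N-\u_D$ and $\m_N$. Along a diagonal subsequence and for every $T$,
the sequences $\u_N$, $\F_N$, $\m_N$, $\g_N$ converge weakly or weakly* in the spaces
of Lemma \ref{lem.est} to some $\u$, $\F$, $\m$, $\g$, with $\u-\u_D\in L^2(0,T;V)$,
and
$$
  \u_N\to\u,\quad[\u_N]\to[\u],\quad\m_N\to\m,\quad\mh_N\to\mh
  \quad\mbox{strongly in }L^2(0,T;L^2).
$$
Every nonlinear term below is the product of a strongly and a weakly convergent
sequence in $L^2(0,T;L^2)$. Such a product converges to the product of the limits
weakly in $L^1$, and weakly in $L^2$ if it is bounded in $L^2$.

{\em Step 1: The equations.} By this observation, $\J_N$, $Q(\mh_N,\u_N)$, and
$\mh_N\times\g_N$ converge weakly in $L^2$ to the flux \eqref{2.J}, to $Q(\mh,\u)$, and
to $\mh\times\g$. We fix test functions in $V_n$, $Z_n$, $X_n$, integrate
\eqref{g.u}-\eqref{g.m} over $(0,t)$, and let $N\to\infty$. By density, we obtain
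\eqref{w.u}-\eqref{w.m} and the initial conditions, for the moment with $\mh$ instead
of $\m$ in the cross products.

{\em Step 2: The constraint.} From $\m_N\cdot\g_N=0$ we get $\m\cdot\g=0$. Since
$\m\in H^1(0,T;L^2(\omega))$,
$$
  \pa_t|\m|^2=2\m\cdot(\g-\alpha\mh\times\g)=0.
$$
Hence $|\m|=|\m^0|=1$, and in particular $\mh=\m$.

{\em Step 3: Identification of $\g$.} By Step 2, $\max\{1,|\m_N|\}\to1$ strongly in
$L^2$. Thus
$$
  \m_N\times\h_N=\max\{1,|\m_N|\}\,\g_N\rightharpoonup\g
  \quad\mbox{weakly in }L^1(\omega\times(0,T)).
$$
Let $\psi\in C^1(\overline\omega)$. As $\m_N$ is a combination of Neumann
eigenfunctions, we have
$\la\Delta\m_N,\psi\times\m_N\ra=-\la\na\m_N,\na(\psi\times\m_N)\ra$, and so
$$
  \la\m_N\times\h_N,\psi\ra=-\sum_{i=1}^d\la\m_N\times\pa_i\m_N,\pa_i\psi\ra
  +\la\m_N\times(\H_N+\beta\s_N),\psi\ra.
$$
Each term converges weakly in $L^1(0,T)$, and the limit is \eqref{w.g}. Because
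$|\m|=1$, this identity extends to all $\psi\in H^1(\omega)$ by density.
\end{proof}

From now on, $(\u,\F,\m)$ denotes this solution.

\subsection{Continuity of the fields and Gauss laws}

\begin{lemma}\label{lem.max}
We have $\F\in C^0([0,\infty);L^2(\Omega))$, $\F(0)=\F^0$, $\diver(\H+\m)=0$, and
\eqref{w.G}.
\end{lemma}

\begin{proof}
By Stone's theorem, the skew-adjoint operator $A$ generates a strongly continuous
group of isometries $e^{tA}$ on $L^2(\Omega)$. The source $\f=(\J_e,-\pa_t\m)$ lies in
$L^2(0,T;L^2(\Omega))$, so \eqref{w.F} shows that $\F\in H^1(0,T;Z')$. If $\Psi$
belongs to the domain of $A^2$, which is dense in $L^2(\Omega)$, then
$e^{-tA}\Psi\in C^1([0,T];Z)$. The product rule and \eqref{w.F} give
$\frac{d}{dt}\la\F,e^{-tA}\Psi\ra=\la\f,e^{-tA}\Psi\ra$. Hence
$$
  \F(t)=e^{-tA}\Big(\F^0+\int_0^te^{rA}\f(r)\,dr\Big)
$$
for a.e.\ $t$, and the right-hand side is continuous in $L^2(\Omega)$.

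Let $\phi\in V$ be scalar. For
$\psi\in C_0^\infty(\R^d\setminus\overline\Gamma_N)$, we have
$\la\na\phi,\curl\psi\ra=\int_{\pa\Omega}\phi\curl\psi\cdot\bnu\,d\sigma=0$, since
$\phi=0$ on $\Gamma_D$ and $\curl\psi=0$ on $\Gamma_N$. Thus $\Psi=(\na\phi,0)\in Z$
and $A\Psi=0$. Equation \eqref{w.F} and the first component of \eqref{w.u} give
$$
  \frac{d}{dt}\la\E,\na\phi\ra=\la\J_e,\na\phi\ra=-\frac{d}{dt}\la\rho,\phi\ra.
$$
By \eqref{h.ic}, identity \eqref{w.G} holds at $t=0$, and hence for all $t$. In the
same way, the choice $\Psi=(0,\na\phi)$ with $\phi\in C_0^\infty(\Omega)$ shows that
$\la\H+\m,\na\phi\ra$ keeps its initial value zero.
\end{proof}

\subsection{$L^\infty$ bounds for the charge and spin densities}

We need the usual chain rule. Let $\Phi\in C^1([0,T]\times\R^4)$ be such that
$\pa_t\Phi$ and $\pa_z\Phi$ are Lipschitz in $z$, uniformly in $t$, and
$\pa_z\Phi(t,\u_D)=0$ on $\Gamma_D$. Then $\int_\Omega\Phi(t,\u)\,dx$ is absolutely
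continuous and
\begin{equation}\label{chain}
  \frac{d}{dt}\int_\Omega\Phi(t,\u)\,dx
  =\la\pa_t\u,\pa_z\Phi(t,\u)\ra+\int_\Omega\pa_t\Phi(t,\u)\,dx.
\end{equation}
Indeed, this is clear if $\u-\u_D\in C^1([0,T];V)$. Such functions are dense in
$L^2(0,T;V)\cap H^1(0,T;V')$, which embeds into $C^0([0,T];L^2(\Omega))$
\cite[Chap.~1]{LiMa72}. Along an approximating sequence, $\pa_z\Phi(t,\u)$ is bounded
in $L^2(0,T;V)$ and converges in $L^2$, hence weakly in $L^2(0,T;V)$. So the
integrated form of \eqref{chain} passes to the limit.

\begin{lemma}[Removal of the truncation]\label{lem.inf}
We have $\rho\ge0$ and, for all $t>0$ and $k_0>K$,
\begin{equation}\label{inf}
  \|\u(t)\|_\infty\le e^{\lambda t}
  \Big(k_0+\frac{1}{\kappa t}\big\|(|\u^0|-k_0)^+\big\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: Nonnegativity.} By \eqref{h.pos}, the function $\eta=\min\{\rho,0\}$ lies
in $L^2(0,T;V)$ and vanishes at $t=0$. The first component of $[\u]$ is zero where
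$\rho\le0$. Testing \eqref{w.u} with $(\eta,0)$ therefore gives
$\frac12\frac{d}{dt}\|\eta\|^2+D\|\na\eta\|^2=0$. Hence $\rho\ge0$ and
$[\u]=\Pi_M\u$.

{\em Step 2: A time-dependent level.} For a constant $a\ge0$ to be chosen, let
$$
  k(t)=e^{\lambda t}(k_0+at),\qquad w=(|\u|-k)^+,\qquad\phi=\u-\Pi_k\u.
$$
Since $k>K$, both $w$ and $\phi$ lie in $L^2(0,T;V)$. Formula \eqref{chain} with
$\Phi=\frac12((|z|-k(t))^+)^2$ reads
$$
  \la\pa_t\u,\phi\ra=\frac12\frac{d}{dt}\|w\|^2+k'\|w\|_1.
$$
The functions $w$, $\phi$ and their gradients vanish a.e.\ on $\{|\u|\le k\}$. On
$\{|\u|>k\}$, we put $\n=\u/|\u|$, so that
$$
  \u=(k+w)\n,\qquad\phi=w\n,\qquad[\u]=\min\{k+w,M\}\,\n,\qquad\n\cdot\pa_i\n=0.
$$
On this set, it follows that $Q(\m,\u)\cdot\phi\ge0$ and
\begin{align*}
  \na\u:\na\phi&=|\na w|^2+(k+w)w|\na\n|^2\ge|\na w|^2,\\
  ([\u]\otimes\E):\na\phi&=\min\{k+w,M\}\,\E\cdot\na w=\E\cdot\na G(w),
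\end{align*}
where $G(w)=\int_0^w\min\{k+r,M\}\,dr$. For fixed $t>0$, the function $G$ is Lipschitz
and $0\le G(w)\le(k+w)w$. Thus $G(w)\in V$, and the Gauss law \eqref{w.G} together
with $\rho\ge0$ yields
$$
  \la\E,\na G(w)\ra=\la C-\rho,G(w)\ra\le\|C\|_\infty\big(k\|w\|_1+\|w\|^2\big).
$$
We test \eqref{w.u} with $\phi$ and add $D\|w\|^2$ to both sides. By the definition of
$\lambda$,
$$
  \frac12\frac{d}{dt}\|w\|^2+k'\|w\|_1+D\big(\|w\|^2+\|\na w\|^2\big)
  \le\lambda\big(k\|w\|_1+\|w\|^2\big).
$$
Since $k'=\lambda k+ae^{\lambda t}$, the function $v=e^{-\lambda t}w$ satisfies
\begin{equation}\label{inf.v}
  \frac12\frac{d}{dt}\|v\|^2+a\|v\|_1+\kappa\|v\|_4^2\le0,\qquad
  v(0)=(|\u^0|-k_0)^+.
\end{equation}
If $|\u^0|\le k_0$, we take $a=0$ and obtain $v=0$, which is \eqref{inf}. The next
step covers general initial data.

{\em Step 3: Extinction of $v$.} H\"older's inequality gives
$\|v\|^3\le\|v\|_1\|v\|_4^2$, and so
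$$
  a\|v\|_1+\kappa\|v\|_4^2\ge2\sqrt{a\kappa}\,\|v\|^{3/2}.
$$
Fix $t_0>0$ and choose $a=\|v(0)\|/(\kappa t_0^2)$. Suppose that $v(t_0)\ne0$. As
$\|v\|$ is nonincreasing, it is positive on $[0,t_0]$, and \eqref{inf.v} implies that
$\frac{d}{dt}\|v\|^{1/2}\le-\sqrt{a\kappa}$ on this interval. Then
$$
  \|v(t_0)\|^{1/2}\le\|v(0)\|^{1/2}-\sqrt{a\kappa}\,t_0=0,
$$
a contradiction. Hence $|\u(t_0)|\le k(t_0)$, which is \eqref{inf} at $t=t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
Given $t>0$, we take $k_0=K+t^{-1/3}$ in \eqref{inf}. Since
$$
  (|\u^0|-k_0)^+\le k_0^{-2}|\u^0|^3\le t^{2/3}|\u^0|^3,
$$
we obtain $\|\u(t)\|_\infty\le M(t)$, with $M$ from \eqref{2.M}. Together with
$\rho\ge0$, this shows that $[\u]=\u$. By Lemmas \ref{lem.lim} and \ref{lem.max},
$(\u,\F,\m)$ is a weak solution to \eqref{1.m}-\eqref{1.u} with the stated regularity.
If $\u^0$ is bounded, we let $k_0\downarrow\max\{K,\|\u^0\|_\infty\}$ in \eqref{inf}
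and find that $\|\u(t)\|_\infty\le e^{\lambda t}\max\{K,\|\u^0\|_\infty\}$ for all
$t\ge0$.
\end{proof}

\begin{remark}[Bounds uniform in time]\label{rem.unif}\rm
The same tools show that $\rho$ and $\s$ are bounded on $\Omega\times(t_1,\infty)$,
where $t_1>0$, or $t_1=0$ for bounded initial data.

Let $k=\max\{K,\|C\|_\infty,\|\rho(t_1)\|_\infty\}$ and test the charge equation with
$w=(\rho-k)^+$. By \eqref{w.G}, the drift term equals
$D\la C-\rho,kw+w^2/2\ra\le0$. Hence $\rho\le k$ for $t\ge t_1$.

Next, test the spin equation with $\delta^{-1}\Pi_\delta\s$, the gradient of the convex
function $\s\mapsto\int_0^{|\s|}\min\{r/\delta,1\}\,dr$. The diffusion and relaxation
terms are nonnegative and the precession term vanishes. By \eqref{w.G} and $\rho\ge0$,
the drift term satisfies
$$
  \frac{D}{2\delta}\big\la\E,\na\big(\min\{|\s|,\delta\}^2\big)\big\ra
  \le\frac{\delta}{2}D\|C\|_\infty|\Omega|.
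$$
Letting $\delta\to0$ gives $\|\s(t)\|_1\le\|\s^0\|_1$. Steps 2 and 3 of the proof of
Lemma \ref{lem.inf} apply equally to $\s$ in place of $\u$, with $K=0$ and any initial
time. With $k_0\to0$, they yield
$$
  \|\s(t+1)\|_\infty\le e^\lambda\kappa^{-1}\|\s(t)\|\le b\,\|\s(t)\|_\infty^{1/2},
  \qquad b=e^\lambda\kappa^{-1}\|\s^0\|_1^{1/2}.
$$
By induction,
$\|\s(t)\|_\infty\le\max\{b^2,\sup_{t_1\le r\le t_1+1}\|\s(r)\|_\infty\}$ for all
$t\ge t_1$.
\qed
\end{remark}

\end{document}
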